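\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Exponential mixing of 3D Anosov flows]{A short proof of exponential mixing for smooth Anosov flows in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $g=\{g^t\}_{t\in\R}$ be a flow without fixed points on a closed Riemannian manifold $M$. One calls $g$ \emph{Anosov} when $TM$ is the direct sum of the flow direction $N$ and two continuous invariant bundles $E^s$ and $E^u$, which $Dg^t$ contracts at a uniform exponential rate as $t\to+\infty$ and as $t\to-\infty$ respectively.

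A conjecture going back to Bowen and Ruelle \cite{BR} predicts that a topologically mixing Anosov flow has exponential decay of correlations for every equilibrium measure with H\"older potential. Dolgopyat \cite{Dol} showed how to derive such decay from a quantitative failure of $E^s\oplus E^u$ to be integrable, assuming that both bundles are $C^1$. Later work covered, among other cases, contact flows with their volume \cite{L} and flows with $C^1$ stable bundle with their SRB measure \cite{BW}. In general the bundles are only H\"older continuous, and non-integrability is hard to quantify.

In dimension three, Tsujii \cite{Tsu} treated generic volume-preserving flows by means of \emph{templates}, which record how $E^s$ turns along an unstable leaf. Tsujii and Zhang \cite{TZ} then proved the conjecture for all $C^\infty$ flows in this dimension. As far as we know, theirs is the only proof in the literature. This paper gives a much shorter one.

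\subsection{Main result}
For a transitive Anosov flow $g$ and a H\"older function $F:M\to\R$, the \emph{equilibrium measure} $\nu_F$ is the unique invariant probability measure maximizing $h_\nu(g^1)+\int F\,d\nu$.

\begin{thm}[Tsujii--Zhang]\label{main}
For a $C^\infty$ transitive Anosov flow $g$ on a closed $3$-manifold $M$, the following two properties are equivalent.
\begin{enumerate}
\item The flow is topologically mixing.
\item For every H\"older potential $F$ and every $\beta>0$ there are $C,\kappa>0$ such that for all $A,B\in C^\beta(M)$ and $t\ge0$,
\[
\Big|\int A\circ g^t\,B\,d\nu_F-\int A\,d\nu_F\int B\,d\nu_F\Big|\le Ce^{-\kappa t}\|A\|_{C^\beta}\|B\|_{C^\beta}.
\]
\end{enumerate}
\end{thm}

Equilibrium measures have full support, so (2) implies (1). Our proof of the converse uses no result of \cite{Dol,Tsu,TZ}. It rests on the classical facts recalled in Sections \ref{sec basic} and \ref{sec markov}.

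\subsection{Plan of the proof}
The proof is organized around one function. Fix a Markov partition. A word $w$ determines a strip, and we let $\omega(w)$ be the largest temporal distance of a rectangle in that strip. Section \ref{sec markov} reduces the theorem to two statements. Proposition \ref{prop geom} says that $\omega$ behaves like the diameter of a cylinder: adding $n$ letters at either end of a word divides $\omega$ by a factor lying between two growing exponentials in $n$. Proposition \ref{prop crit} says that this property alone gives Dolgopyat's estimate for every potential.

Section \ref{sec temporal} contains the geometric input. We compare two nearby unstable leaves in an arbitrary flow box, and show that a high derivative of their difference is bounded by the lower derivatives. Hence, like a polynomial, the difference is controlled by its size on any subinterval of definite length. For the temporal distance this control holds up to an error comparable to the thickness of the strip.

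In Section \ref{sec dichotomy} we remove the error. Either $\omega$ always dominates the thickness, and the error is harmless, or $E^s\oplus E^u$ is differentiable along unstable leaves. For a mixing flow, the domination can fail in at most one of the two time directions. This proves Proposition \ref{prop geom}.

In Section \ref{sec L2} we prove Proposition \ref{prop crit}. At frequency $b$ we use the cylinders on which $\omega$ is of order $1/|b|$. They define a norm of $L^2$ type, and a fixed iterate of the transfer operator contracts this norm uniformly in $b$. The cancellation comes from Pythagoras' theorem. The standard passage from Dolgopyat's estimate to decay of correlations is written out in Appendix \ref{app}.

Several ideas come from earlier work. Running Dolgopyat's method at a point-dependent scale set by the temporal distance is the strategy of \cite{TZ}; see \cite{KMNW} for an explicit scale for time changes of hyperbolic geodesic flows. The function $\psi$ below is an unnormalized template in the sense of \cite{Tsu}, and the alternative in Section \ref{sec dichotomy} is modelled on the alternative in \cite{TZ} between polynomial and non-polynomial templates. Lemma \ref{lem jets} is an argument of invariant section type \cite{HPS}. Writing the temporal distance as the integral of a $1$-form is familiar from contact flows \cite{L}, and cylinders replace balls in Dolgopyat's method in the work of Stoyanov \cite{Sto}.

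The saving has two sources. First, we estimate the temporal distance in one variable at a time, and the result holds for every word. We therefore need no normal coordinates, no two-variable expansion in templates, no sign condition on the average divergence, and no large deviation bounds for returns to a good set. Second, the $L^2$ argument replaces the smoothing of the potential, the cones of majorants and the bump functions.

\section{Basic properties of Anosov flows}\label{sec basic}

From now on $g$ is a $C^\infty$ topologically mixing Anosov flow on a closed $3$-manifold. We use the following standard facts \cite{HPS,Ha}.
\begin{itemize}
\item The bundles $E^s$ and $E^u$ are $\delta$-H\"older for some $\delta\in(0,1)$. Their integral curves, the strong leaves, are $C^\infty$, and local leaves vary continuously in the $C^\infty$ topology.
\item The bundles $E^s\oplus N$ and $E^u\oplus N$ are $C^1$, because they have codimension one.
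\end{itemize}

A \emph{flow box} is a system of coordinates $(z,t)\mapsto g^t\iota(z)$, $z=(x,y)$, where $\iota$ is a smooth embedding of a neighborhood of $[-2,2]^2$ transverse to the flow. We only use flow boxes in which
\[
E^u=\R\,(1,a,c),\qquad E^s=\R\,(a^*,1,c^*),\qquad |a|,|a^*|\le 1/10 .
\]
We fix finitely many of them, and a small $t_0>0$, so that the regions $(-1,1)^2\times(-t_0,t_0)$ are embedded and cover $M$. The functions $a,c,a^*,c^*$ depend only on $z$, and $a,a^*$ are $C^1$. The integral curves of
\[
\partial_u=\partial_x+a\,\partial_y,\qquad \partial_s=a^*\partial_x+\partial_y
\]
are called \emph{unstable} and \emph{stable curves}. For every $k\ge0$ the functions
\[
a_k=\partial_u^ka,\qquad c_k=\partial_u^kc
\]
exist and are continuous, since they are the derivatives of order $k+1$ of the strong unstable leaves written as graphs over $x$.

Define a $\delta$-H\"older $1$-form $\alpha$ on the square by $\alpha(\partial_u)=c$ and $\alpha(\partial_s)=c^*$, so that $E^s\oplus E^u=\ker(dt-\alpha)$. With $\psi=\alpha(\partial_y)$ we have
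\begin{equation}\label{eq alpha}
\alpha=(c-a\psi)\,dx+\psi\,dy .
\end{equation}
Sliding along orbits from one flow box to another gives a smooth change of coordinates $(z,t)\mapsto(f(z),t+r(z))$. It preserves $E^s$, $E^u$ and $\partial_t$, hence
\begin{equation}\label{eq inv}
f^*\alpha=\alpha+dr .
\end{equation}

A \emph{rectangle} is a closed planar region, possibly degenerate, bounded by two stable and two unstable arcs. Its intersections with stable and unstable curves are its stable and unstable \emph{fibres}. The \emph{temporal distance} of a rectangle $Q$ is
\[
\Delta(Q)=\oint_{\partial Q}\alpha .
\]
This is the time by which the lift of $\partial Q$ along strong leaves fails to close. It is additive under subdivision, and $|\Delta(fQ)|=|\Delta(Q)|$ by \eqref{eq inv}. The strong foliations are called \emph{jointly integrable} if $\Delta$ vanishes on all small rectangles. The mixing hypothesis enters through the next theorem.

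\begin{thm}[Plante {\cite[\S\S1 and 3]{P}}]\label{thm plante}
The strong foliations of a topologically mixing Anosov flow on a closed $3$-manifold are not jointly integrable.
\end{thm}

We adopt the following conventions. The letter $C$ denotes a large constant whose value may change at each occurrence. It may depend on the flow and on the fixed data (flow boxes, Markov partition, potential, and the numbers $\theta,b_0$ below). It never depends on words, points, numbers of iterates or the frequency $b$. We write $X=O(Y)$ for $|X|\le CY$, and $X\sim Y$ for $C^{-1}Y\le X\le CY$.

\section{Markov partition and complex RPF operator}\label{sec markov}

\subsection{Markov partition and strips}
By \cite{Rat1} (see also \cite{Bow,Rat2}), $g$ has a Markov partition $\{\Pi_i\}$ whose diameters and return times are as small as we wish, and whose elements are topological rectangles. Each $\Pi_i$ is a union of strong stable arcs through the points of a strong unstable arc. We place $\Pi_i$ in one of our flow boxes. There it is the graph $t=T_i(z)$ of a function on a rectangle $R_i\subset(-1,1)^2$, and
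\begin{equation}\label{eq T}
dT_i=\alpha\quad\text{along every stable fibre of $R_i$, and along one unstable fibre $U_i$.}
\end{equation}

The transition matrix is irreducible. All words and concatenations below are understood to be admissible, and $|w|$ is the number of letters of $w$. For $w=w_0\dots w_n$, the branch of the $n$-th return map with itinerary $w$ gives a change of coordinates $(f_w,r_w)$ as in \eqref{eq inv}. The Markov property says that
\[
f_w:V_w\to H_w
\]
maps a rectangle $V_w\subset R_{w_0}$, made of whole stable fibres of $R_{w_0}$, onto a rectangle $H_w\subset R_{w_n}$, made of whole unstable fibres of $R_{w_n}$. Both $f_w$ and $r_w$ are smooth near $V_w$. The strips $V_w$ with a given $|w|$ cover all the $R_i$, and so do the strips $H_w$.

Let $\lambda_w$ be the greatest length of an unstable fibre of $V_w$, and $\mu_w$ the greatest length of a stable fibre of $H_w$. The usual distortion estimate gives
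\begin{equation}\label{eq dist}
|Df_w\,\partial_u|\sim\lambda_w^{-1},\qquad |Df_w\,\partial_s|\sim\mu_w\qquad\text{on }V_w .
\end{equation}
In particular all these fibres have length $\sim\lambda_w$ and $\sim\mu_w$ respectively.

\begin{defi}\label{def reg}
A function $\zeta$ on nonempty words is \emph{regular} if it is positive and there are $C_0>1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq reg}
C_0^{-|v|-|e|}\zeta(w)\le\zeta(vwe)\le C_0\,\theta^{|v|+|e|}\zeta(w)
\end{equation}
for all words $vwe$, where $v$ and $e$ may be empty. It is \emph{right regular} if this is required only for empty $v$, and \emph{left regular} if it is required only for empty $e$.
\end{defi}

A function that is both left and right regular is regular. By \eqref{eq dist} and the chain rule, $\lambda$ and $\mu$ are regular.

Let $\Sigma$ and $\Sigma^+$ be the two-sided and one-sided shift spaces, $\sigma$ the shift, and $[w]\subset\Sigma^+$ the cylinder of $w$. A sequence $\xi\in\Sigma^+$ determines the stable fibre $\bigcap_nV_{\xi_0\dots\xi_n}$, which we also call $\xi$. The stable fibres of $V_w$ are those given by $\xi\in[w]$. The return time is constant on strong stable arcs, so it defines a positive H\"older function $\tau$ on $\Sigma^+$. The coding map $\pi:\Sigma\to\bigcup\Pi_i$ is H\"older and satisfies $g^{\tau(\xi)}\pi\xi=\pi\sigma\xi$. We write $\tau_n=\sum_{k<n}\tau\circ\sigma^k$.

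\subsection{Return time and temporal distance}

\begin{defi}
For a nonempty word $w$, let
\[
\omega(w)=\max\{|\Delta(Q)| : Q\subset V_w\text{ is a rectangle}\}.
\]
\end{defi}

By the invariance of $|\Delta|$, we may compute $\omega$ at any letter $i$ of the word:
\begin{equation}\label{eq split}
\omega(vie)=\max\{|\Delta(Q)| : Q\subset H_{vi}\cap V_{ie}\}.
\end{equation}
It follows that $\omega(vwe)\le\omega(w)$. Taking $i$ in the middle of the word makes the perimeter of $Q$ small, so $\omega(w)\to0$ uniformly as $|w|\to\infty$.

\begin{lemma}\label{lem nonzero}
The function $\omega$ is not identically zero.
\end{lemma}
\begin{proof}
A small rectangle $Q$ in a flow box is covered by finitely many projections of the sets $\Pi_i$ along the flow, each of which meets $Q$ in a subrectangle. Prolonging their sides cuts $Q$ into finitely many rectangles, each contained in one projection. If $\omega\equiv0$, invariance and additivity give $\Delta(Q)=0$. This contradicts Theorem \ref{thm plante}.
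\end{proof}

For stable fibres $\xi,\xi'$ and unstable fibres $W,W'$ of $R_i$, let $\Delta(\xi,\xi';W,W')$ be the integral of $\alpha$ around the rectangle they bound, oriented so that $W$ is traversed from $\xi$ to $\xi'$. It is additive in each of the two pairs.

\begin{lemma}\label{lem roof}
For each word $vi$ with $|v|=n\ge1$ there is an unstable fibre $W_v$ of $H_{vi}$ such that
\[
D_v(\xi,\xi'):=\tau_n(v\xi')-\tau_n(v\xi)=\Delta(\xi,\xi';U_i,W_v)\qquad\text{for all }\xi,\xi'\in[i].
\]
In particular $|D_v(\xi,\xi')|\le\omega(w)$ when $\xi,\xi'\in[w]$.
\end{lemma}
\begin{proof}
Write $(f,r)=(f_{vi},r_{vi})$ and put $W_v=f(U_{v_0}\cap V_{vi})$. On $V_{vi}$ the $n$-th return time is $T_i\circ f-T_{v_0}-r$. Let $z,z'\in U_{v_0}$ lie on the fibres $v\xi,v\xi'$. By \eqref{eq T} and \eqref{eq inv},
\[
D_v(\xi,\xi')=T_i(fz')-T_i(fz)-\int_{fz}^{fz'}\alpha ,
\]
where the integral is taken along $W_v$. By \eqref{eq T} again, $T_i(fz')-T_i(fz)$ is the integral of $\alpha$ along the other three sides of the rectangle.
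\end{proof}

\subsection{Equilibrium measure and complex RPF operator}
Fix a H\"older potential $F$. We recall some thermodynamic formalism from \cite{BR,PP}. The measure $\nu_F$ is ergodic, and
\begin{equation}\label{eq susp}
\int A\,d\nu_F=\frac1{\bar\tau}\int_\Sigma\int_0^{\tau(\xi)}A(g^t\pi\xi)\,dt\,dm(\xi),\qquad \bar\tau=\int\tau\,dm,
\end{equation}
where $m$ is the $\sigma$-invariant Gibbs measure of a H\"older function $\phi$ on $\Sigma^+$. We regard $m$ as a measure on either shift space. The \emph{complex Ruelle--Perron--Frobenius operators} are
\[
\cL_su(\xi)=\sum_{j}e^{\phi(j\xi)-s\tau(j\xi)}u(j\xi),\qquad s\in\mathbb C,\ \xi\in\Sigma^+,
\]
and $\phi$ can be normalized so that $\cL_01=1$ and $\cL_0^*m=m$.

Give $\Sigma$ and $\Sigma^+$ the metric $d(\xi,\xi')=\theta^{\min\{|k|:\,\xi_k\ne\xi'_k\}}$, with $\theta<1$ so close to $1$ that $\phi$ and $\tau$ are Lipschitz. Put $\|u\|_\theta=\|u\|_\infty+\Lip(u)$. On the space of Lipschitz functions, $1$ is a simple isolated eigenvalue of $\cL_0$.

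For $|v|=n$ let $\varrho_v(\xi)=\exp\sum_{k<n}\phi(\sigma^k(v\xi))$. Then $\int_{[vw]}u\,dm=\int_{[w]}\varrho_v(\xi)u(v\xi)\,dm(\xi)$, and for $\xi,\xi'\in[w]$ we have the Gibbs estimates
\begin{equation}\label{eq gibbs}
\begin{gathered}
|\varrho_v(\xi)-\varrho_v(\xi')|\le C\varrho_v(\xi)\,d(\xi,\xi'),\qquad \varrho_v(\xi)\sim\frac{m[vw]}{m[w]},\\
m[vwe]\ge C^{-|v|-|e|}m[w].
\end{gathered}
\end{equation}

\subsection{A criterion for exponential decay}

\begin{prop}[Dolgopyat's estimate]\label{prop dol}
Let $\theta$ be close enough to $1$ and let $b_0>0$. There are $\kappa_0,C>0$ such that, whenever $|\Re s|\le\kappa_0$ and $b=\Im s$ satisfies $|b|\ge b_0$,
\[
\|\cL_s^n\|_\theta\le (2+|b|)^Ce^{-\kappa_0n}\qquad\text{for all }n\ge0 .
\]
\end{prop}

We split this into a geometric statement, which does not involve $F$, and an analytic one.

\begin{prop}\label{prop geom}
The function $\omega$ is regular.
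\end{prop}

\begin{prop}\label{prop crit}
If $\omega$ is regular, then the conclusion of Proposition \ref{prop dol} holds.
\end{prop}

Sections \ref{sec temporal} and \ref{sec dichotomy} prove Proposition \ref{prop geom}, and Section \ref{sec L2} proves Proposition \ref{prop crit}.

\begin{proof}[Proof of Proposition \ref{prop dol} and Theorem \ref{main}]
The last two propositions give Proposition \ref{prop dol}. Property (2) of Theorem \ref{main} follows from it by the Laplace transform argument in Appendix \ref{app}.
\end{proof}

\section{Temporal distance along a thin strip}\label{sec temporal}

\subsection{Jets of unstable leaves}
The dynamics contracts each derivative of an unstable leaf more strongly than the preceding one. Beyond some order, this contraction is also stronger than the one along $E^s$. The next lemma draws the consequence.

\begin{lemma}\label{lem jets}
There is an integer $K\ge2$ such that for every word $w$ and all $p,q$ on a common stable fibre of $H_w$,
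\begin{align}
|a_k(p)-a_k(q)|&\le C\mu_w\qquad(0\le k\le K),\label{eq ajet}\\
|c_K(p)-c_K(q)|&\le C\Big(\mu_w+\sum_{k<K}|c_k(p)-c_k(q)|\Big).\label{eq cjet}
\end{align}
\end{lemma}

\begin{proof}
Consider a change of coordinates $(f,r)=(f_v,r_v)$, with $f=(f_1,f_2)$. Put $\Lambda=\partial_uf_1$ and $J=|\Lambda^{-1}\det Df|$. Both are multiplicative under composition, and \eqref{eq dist} gives $|\Lambda|\sim\lambda_v^{-1}$ and $J\sim\mu_v$. The invariance of $E^u$ reads
\[
a\circ f=\frac{\partial_xf_2+a\,\partial_yf_2}{\partial_xf_1+a\,\partial_yf_1},\qquad c\circ f=\Lambda^{-1}(c+\partial_ur).
\]
The derivative of the fraction with respect to $a$ is $\Lambda^{-2}\det Df$. Since $(\partial_u\varphi)\circ f=\Lambda^{-1}\partial_u(\varphi\circ f)$, induction on $k$ gives
\begin{equation}\label{eq triang}
\begin{aligned}
a_k\circ f&=\Lambda^{-k-2}(\det Df)\,a_k+P_k(a_1,\dots,a_{k-1})&&(k\ge1),\\
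c_k\circ f&=\Lambda^{-k-1}c_k+\tilde P_k(a_1,\dots,a_k,c_0,\dots,c_{k-1})&&(k\ge0).
\end{aligned}
\end{equation}
Here $P_k$ and $\tilde P_k$ are polynomials. Their coefficients, like $\Lambda^{-1}$ and $\det Df$, are smooth functions of $(z,a(z))$, hence $C^1$ functions of $z$.

Fix $n_0$ such that $|\Lambda|\ge4$ for each of the finitely many maps $f_v$ with $|v|=n_0+1$. Then fix $K\ge2$ such that $J\ge|\Lambda|^{-K}$ for all of them.

Pull $p$ and $q$ back along $w$, by $n_0$ returns at a time, until fewer than $n_0$ returns remain. We obtain pairs $(p_0,q_0),\dots,(p_L,q_L)=(p,q)$, each sent to the next by one of these maps. Let $\Lambda_l$ and $J_l$ be the values of $|\Lambda|$ and $J$ at $p_l$, and put $d_0=1$, $d_{l+1}=J_ld_l$. By \eqref{eq dist}, $|p_l-q_l|\le Cd_l$ and $d_L\sim\mu_w$.

We claim that $X_k(l)=|a_k(p_l)-a_k(q_l)|/d_l$ is at most $C$ for $k\le K$. For $k=0$ this holds because $a$ is $C^1$. If it holds for all indices less than $k$, then \eqref{eq triang} gives
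\[
X_k(l+1)\le\Lambda_l^{-k-1}X_k(l)+C\le\tfrac12X_k(l)+C .
\]
As $X_k(0)\le C$, the claim follows. This proves \eqref{eq ajet}.

Now put $\gamma_k(l)=|c_k(p_l)-c_k(q_l)|$. By the claim and \eqref{eq triang},
\begin{equation}\label{eq gamma}
\big|\gamma_k(l+1)-\Lambda_l^{-k-1}\gamma_k(l)\big|\le C\Big(d_l+\sum_{j<k}\gamma_j(l)\Big)\qquad(0\le k\le K).
\end{equation}
For $\varepsilon\in(0,1)$ let $\Gamma_l=d_l+\sum_{k<K}\varepsilon^{k+1}\gamma_k(l)$. The right side of \eqref{eq gamma}, multiplied by $\varepsilon^{k+1}$, is at most $C\varepsilon\Gamma_l$ with $C$ independent of $\varepsilon$. Also $d_{l+1}\ge\Lambda_l^{-K}d_l$. So we can fix $\varepsilon$, independently of $w$, such that
\[
\Gamma_{l+1}\ge(\Lambda_l^{-K}-CK\varepsilon)\Gamma_l\ge\tfrac12\Lambda_l^{-K}\Gamma_l .
\]
Combining this with \eqref{eq gamma} for $k=K$, we get
\[
\frac{\gamma_K(l+1)}{\Gamma_{l+1}}\le\frac2{\Lambda_l}\,\frac{\gamma_K(l)}{\Gamma_l}+C\le\frac12\,\frac{\gamma_K(l)}{\Gamma_l}+C .
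\]
Since $\gamma_K(0)\le C$ and $\Gamma_0\ge1$, we conclude that $\gamma_K(L)\le C\Gamma_L$. This proves \eqref{eq cjet}.
\end{proof}

\subsection{Approximation of the temporal distance}\label{subsec approx}
Take a word $w$ and two unstable fibres of $H_w$. They lie on unstable curves $y=Y_1(x)$ and $y=Y_2(x)$, defined for $|x|\le2$. Let $I$ be the projection of the first fibre to the $x$-axis. For $x\in I$ put
\[
p(x)=(x,Y_1(x)),\qquad \hat p(x)=(x,Y_2(x)),\qquad Z(x)=Y_2(x)-Y_1(x),
\]
and let $q(x)$ be the point where the stable fibre through $p(x)$ meets the second curve. Our bounds on the slopes give
\begin{equation}\label{eq pq}
|Z|\sim|p-q|=O(\mu_w),\qquad |q-\hat p|=O(\mu_w).
\end{equation}
Let $Q(x,x')$ be the rectangle with corners $p(x),p(x'),q(x'),q(x)$, oriented in this order. Every rectangle in $H_w$ has this form for some choice of the two fibres. Finally, let $h$ be a primitive on $I$ of the smooth function
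\begin{equation}\label{eq h}
h'=c\circ p-c\circ\hat p .
\end{equation}
Thus $h$ is the difference between the $t$-coordinates of two strong unstable leaves.

\begin{lemma}\label{lem approx}
We have $\Delta(Q(x,x'))=\Psi(x')-\Psi(x)$ for a function $\Psi$ on $I$ with
\begin{equation}\label{eq Psi}
\Psi=h+Z\cdot(\psi\circ p)+O(\mu_w^{1+\delta}).
\end{equation}
Moreover, for every letter $j$ that can follow $w$,
\begin{equation}\label{eq remez}
\|Z\|_{C^2(I)}\le C\mu_w,\qquad \|h'\|_{C^1(I)}\le C\big(\mu_w+\omega(wj)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S(x)$ be the integral of $\alpha$ along the path that follows the stable fibre from $p(x)$ to $q(x)$ and then the second curve to $\hat p(x)$. Since $\alpha(\partial_u)=c$, the function $\Psi=h+S$ satisfies $\Delta(Q(x,x'))=\Psi(x')-\Psi(x)$. The path has length $O(\mu_w)$ and total displacement $(0,Z(x))$. Replacing $\alpha$ along it by its value at $p(x)$ gives \eqref{eq Psi}.

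We have $Z^{(k+1)}=a_k\circ\hat p-a_k\circ p$ and $h^{(k+1)}=c_k\circ p-c_k\circ\hat p$. The functions $a_k,c_k$ have bounded derivatives along unstable curves. So by \eqref{eq pq}, replacing $\hat p$ by $q$ changes these expressions by $O(\mu_w)$. Lemma \ref{lem jets} now gives the bound on $Z$, together with
\[
|h^{(K+1)}|\le C\Theta\quad\text{on }I,\qquad\text{where }\ \Theta=\mu_w+\sum_{k=1}^K|h^{(k)}| .
\]
The Lipschitz function $\Theta$ therefore satisfies $|\Theta'|\le C\Theta$ almost everywhere. Hence $\Theta(x)\sim\Theta(x')$ for all $x,x'\in I$, and it is enough to bound $\Theta$ at one point.

Let $i$ be the last letter of $w$. The set of $x\in I$ with $p(x)\in V_{ij}$ is an interval of length at least $C^{-1}$. Take a subinterval $I'=[x_0,x_0+\ell]$ of it, with $\ell\le1$. For $x,x'\in I'$ the rectangle $Q(x,x')$ lies in $H_w\cap V_{ij}$. So \eqref{eq split} and \eqref{eq Psi} give
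\[
\osc_{I'}h\le\omega(wj)+C\mu_w .
\]
On $I'$, the function $h$ differs from its Taylor polynomial of degree $K$ at $x_0$ by $O(\ell^{K+1}\Theta(x_0))$. Rescale $I'$ to $[0,1]$, and use that the oscillation is a norm on polynomials of degree at most $K$ modulo constants. We get
\[
\sum_{k=1}^K\ell^k|h^{(k)}(x_0)|\le C\osc_{I'}h+C\ell^{K+1}\Theta(x_0),
\]
with $C$ independent of $\ell$. Thus $\Theta(x_0)\le\mu_w+C\ell^{-K}\osc_{I'}h+C\ell\,\Theta(x_0)$. Taking $\ell$ to be a small constant absorbs the last term, and yields $\Theta(x_0)\le C(\mu_w+\omega(wj))$.
\end{proof}

\section{Proof of Proposition \ref{prop geom}}\label{sec dichotomy}

We consider the two conditions
\[
\text{(H)}\quad\inf_w\frac{\omega(w)}{\mu_w}>0,\qquad\qquad\text{(V)}\quad\inf_w\frac{\omega(w)}{\lambda_w}>0 .
\]

\begin{rema}\label{rem sym}
Section \ref{sec temporal} and the present section use the Markov partition only through the rectangles $R_i$ and the maps $(f_w,r_w)$. Their statements therefore apply to the reversed flow as well. Reversal exchanges $x$ with $y$, stable with unstable, $V_w$ with $H_w$, $\lambda$ with $\mu$, left with right, and (H) with (V). It does not change $\omega$.
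\end{rema}

\begin{lemma}\label{lem H}
If {\rm(H)} holds, then $\omega$ is right regular.
\end{lemma}
\begin{proof}
By Lemma \ref{lem approx} and the H\"older continuity of $\psi$,
\[
|\Delta(Q(x,x'))|\le C\big(\mu_w+\omega(wj)\big)|x-x'|^\delta+C\mu_w^{1+\delta}.
\]
By (H) we have $\omega>0$ and $\mu_w\sim\mu_{wj}\le C\omega(wj)$. Hence
\begin{equation}\label{eq modulus}
|\Delta(Q(x,x'))|\le C\big(|x-x'|^\delta+\mu_w^\delta\big)\,\omega(wj).
\end{equation}
Taking the maximum over all rectangles in $H_w$ gives $\omega(w)\le C\omega(wj)$. Iteration gives the lower bound in \eqref{eq reg}.

Next let $i$ be the last letter of $w$. Applying \eqref{eq modulus} to the rectangles in $H_w\cap V_{ie}$ gives
\[
\omega(we)\le C(\lambda_{ie}^\delta+\mu_w^\delta)\,\omega(w).
\]
So there is $n_1$ such that $\omega(we)\le\omega(w)/2$ whenever $|w|,|e|\ge n_1$. For the finitely many shorter words $w$, the same inequality holds once $|e|$ is large, because $\omega(w)>0$ and $\omega(we)\to0$. Thus appending a fixed number of letters always divides $\omega$ by at least $2$. Together with the monotonicity of $\omega$, this gives the upper bound in \eqref{eq reg}.
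\end{proof}

\begin{lemma}\label{lem notH}
Suppose that {\rm(H)} fails. Then:
\begin{enumerate}
\item every unstable fibre $W$ of every $R_i$ is the Hausdorff limit of a sequence of strips $H_w$ with $|w|\to\infty$ and $\omega(w)/\mu_w\to0$;
\item the coefficients of $\alpha$ are uniformly Lipschitz along the unstable fibres of $R_i$, and have continuous $\partial_u$-derivatives in the interior of $R_i$;
\item $\omega(w)\le C\lambda_w$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are arbitrarily long words $e$ with $W\subset H_e$; fix one. By irreducibility, any word $v$ extends to a word $w=vv'e$ with $|v'|\le C$. Then $H_w\subset H_e$, and
\[
\omega(w)/\mu_w\le C^{|e|}\,\omega(v)/\mu_v .
\]
Since (H) fails, a suitable $v$ makes the right side as small as we wish.

(2) Apply Lemma \ref{lem approx} to the two unstable sides of a strip $H_w$ from (1), with $\omega(w)\le\mu_w$. For these two fibres $|Z|\sim\mu_w$, by \eqref{eq pq}. Fix $x_0\in I$. Since $|\Psi-\Psi(x_0)|\le\omega(w)$, formula \eqref{eq Psi} gives
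\[
\psi\circ p=\frac{\Psi(x_0)-h}{Z}+O\Big(\frac{\omega(w)}{\mu_w}+\mu_w^\delta\Big).
\]
By \eqref{eq Psi} and \eqref{eq remez}, both $\Psi(x_0)-h$ and $Z$ have $C^2$ norm $O(\mu_w)$. So their quotient has $C^2$ norm at most $C$.

Now let $H_w\to W$. The restriction $\psi|_W$, as a function of $x$, is a limit of functions of $C^2$ norm at most $C$, uniformly on compact subsets of the interior of its interval. Hence $\partial_u\psi$ exists on $W$, is bounded by $C$, and is $C$-Lipschitz along $W$, with $C$ independent of $W$. In the interior of $R_i$, the difference quotients of $\psi$ along the flow of $\partial_u$ therefore converge locally uniformly. They are continuous, so $\partial_u\psi$ is continuous there. Assertion (2) now follows from \eqref{eq alpha}.

(3) By (2), the function $c^*=\alpha(\partial_s)$ is uniformly Lipschitz along unstable fibres. It is also uniformly Lipschitz along stable curves. Apply Section \ref{subsec approx} to the reversed flow and two stable fibres of $V_w$. The points $p,q$ now lie on one unstable fibre, the points $q,\hat p$ lie on one stable curve, and both distances are $O(\lambda_w)$. So \eqref{eq h} becomes $|h'|=|c^*\circ p-c^*\circ\hat p|\le C\lambda_w$, while \eqref{eq Psi} gives $\Psi=h+O(\lambda_w)$. Thus $\Delta=O(\lambda_w)$ on all rectangles in $V_w$.
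\end{proof}

\begin{lemma}\label{lem one}
At least one of {\rm(H)} and {\rm(V)} holds.
\end{lemma}
\begin{proof}
Suppose that both fail. By Lemma \ref{lem notH}(2) and Remark \ref{rem sym}, the coefficients of $\alpha$ have continuous derivatives along both $\partial_u$ and $\partial_s$ in the interior of $R_i$. They are therefore $C^1$ there: as for ordinary partial derivatives, join two nearby points by an unstable arc and a stable arc, and use the mean value theorem on each.

Suppose that $d\alpha\ne0$ at an interior point $z$. Then $d\alpha$ has constant sign and is bounded away from zero on a neighborhood of $z$. Take the strips $H_w$ of Lemma \ref{lem notH}(1) converging to the unstable fibre through $z$. Eventually each contains a rectangle in that neighborhood whose area is at least a fixed multiple of $\mu_w$. Stokes' theorem then contradicts $\omega(w)/\mu_w\to0$.

So $d\alpha=0$ in the interior of each $R_i$. By Stokes' theorem and continuity, $\Delta$ vanishes on all rectangles in $R_i$. This contradicts Lemma \ref{lem nonzero}.
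\end{proof}

\begin{proof}[Proof of Proposition \ref{prop geom}]
If (H) and (V) both hold, then $\omega$ is right and left regular, by Lemma \ref{lem H} and Remark \ref{rem sym}. If (H) fails, then (V) holds by Lemma \ref{lem one}, and Lemma \ref{lem notH}(3) gives $\omega(w)\sim\lambda_w$. In this case $\omega$ is regular because $\lambda$ is. If (V) fails, then in the same way $\omega(w)\sim\mu_w$.
\end{proof}

\section{Proof of Proposition \ref{prop crit}}\label{sec L2}

We take $\theta$ so close to $1$ that $\omega$ satisfies \eqref{eq reg} with this $\theta$, and we fix a real $b$ with $|b|\ge b_0$.

\subsection{Partition and seminorm}
Let $\cP$ be the set of nonempty words $w$ that satisfy $|b|\omega(w)\le1$ and have no shorter nonempty prefix with this property. Their cylinders partition $\Sigma^+$. By regularity,
\begin{equation}\label{eq P}
C^{-1}\le|b|\,\omega(w)\le1,\qquad |w|\le C\log(2+|b|)\qquad(w\in\cP).
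\end{equation}
For words of one letter, the lower bound uses $|b|\ge b_0$.

For a Lipschitz function $u$ on $\Sigma^+$ and any word $w$, put
\[
|u|_w=\theta^{|w|}\Lip(u|_{[w]}),\qquad |u|_\cP^2=\sum_{w\in\cP}m[w]\,|u|_w^2 .
\]
We write $\|\cdot\|_2$ for the norm of $L^2(m)$. Two values of $u$ on $[w]$ differ by at most $|u|_w$, so
\begin{equation}\label{eq sup}
m[w]\sup_{[w]}|u|^2\le2\,m[w]\,|u|_w^2+2\int_{[w]}|u|^2dm .
\end{equation}
For each $n$, the cylinders $[vw]$ with $w\in\cP$ and $|v|=n$ also partition $\Sigma^+$.

\begin{lemma}\label{lem refine}
There is a sequence $\varepsilon_n\to0$, independent of $b$ and $u$, such that
\[
\sum_{w\in\cP}\sum_{|v|=n}m[vw]\,|u|_{vw}^2\le\varepsilon_n^2\,|u|_\cP^2 .
\]
\end{lemma}
\begin{proof}
Let $k=k(n)$ be the largest integer in $[0,n]$ with $C_0^{k+1}\theta^n\le1$, or $0$ if there is none. Then $k(n)\to\infty$. Deleting the last $k$ letters of $vw$ leaves a word on which $\omega$ is at most $C_0^k\omega(vw)\le\omega(w)\le1/|b|$. So $vw$ has a prefix $w'\in\cP$ with $|w'|\le|vw|-k$, and therefore $|u|_{vw}\le\theta^k|u|_{w'}$. Summing gives the claim with $\varepsilon_n=\theta^{k(n)}$.
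\end{proof}

\subsection{Bounds for smoothness}

\begin{lemma}\label{lem LY}
There is $C_1\ge1$, independent of $b$, such that for all $n\ge1$ and all Lipschitz $u$,
\[
|\cL_{\ii b}^nu|_\cP\le C_1\big(\varepsilon_n|u|_\cP+\|u\|_2\big).
\]
\end{lemma}
\begin{proof}
Let $w\in\cP$. On $[w]$ we have
\[
\cL^n_{\ii b}u(\xi)=\sum_{|v|=n}\varrho_v(\xi)\,e^{-\ii b\tau_n(v\xi)}\,u(v\xi).
\]
If $we$ is the longest common prefix of $\xi$ and $\xi'$, then Lemma \ref{lem roof}, \eqref{eq reg} and \eqref{eq P} give
\[
|bD_v(\xi,\xi')|\le|b|\,\omega(we)\le C_0\theta^{|e|}=C_0\theta^{-|w|}d(\xi,\xi').
\]
So the seminorm $|\cdot|_w$ of the second factor is at most $C_0$. That of the third factor is $|u|_{vw}$. By \eqref{eq gibbs}, the supremum and the seminorm of the first factor are $O(m[vw]/m[w])$. Hence
\[
|\cL^n_{\ii b}u|_w\le C\sum_{|v|=n}\frac{m[vw]}{m[w]}\Big(|u|_{vw}+\sup_{[vw]}|u|\Big).
\]
The weights $m[vw]/m[w]$ add up to $1$. By Jensen's inequality and \eqref{eq sup},
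\[
m[w]\,|\cL^n_{\ii b}u|_w^2\le C\sum_{|v|=n}\Big(m[vw]\,|u|_{vw}^2+\int_{[vw]}|u|^2dm\Big).
\]
Now sum over $w\in\cP$ and apply Lemma \ref{lem refine}.
\end{proof}

\subsection{Cancellation}
Given $w\in\cP$ and $n\ge1$, choose points $\xi,\xi'\in[w]$ and words $v,v'$ of length $n$ independently at random. The points have law $m$ conditioned on $[w]$, and a word $v$ has probability $m[vw]/m[w]$. We write $\E_w$ for the expectation.

\begin{lemma}\label{lem uni}
There is $n_2$, independent of $b$, such that for $n\ge n_2$, $w\in\cP$ and every $\xi\in[w]$,
\[
\E_w\Big(\big|e^{-\ii bD_v(\xi,\xi')}-e^{-\ii bD_{v'}(\xi,\xi')}\big|^2\ \Big|\ \xi\Big)\ge C^{-1}.
\]
\end{lemma}
\begin{proof}
Fix $n_2$ with $C_0\theta^{n_2}\le1/12$. Some rectangle in $V_w$ has $|\Delta|=\omega(w)$. By additivity, one of its stable sides $\xi_1\in[w]$ and its unstable sides $W,W'$ satisfy
\[
|\Delta(\xi,\xi_1;W,W')|\ge\omega(w)/2 .
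\]
Choose words $e,\bar v,\bar v'$ of length $n_2$ with $\xi_1\in[we]$, $W\subset H_{\bar vw_0}$ and $W'\subset H_{\bar v'w_0}$. Consider the event that $\xi'\in[we]$, that $v$ ends with $\bar v$, and that $v'$ ends with $\bar v'$. Its probability is $m[we]\,m[\bar vw]\,m[\bar v'w]/m[w]^3$, which is at least $C^{-1}$ by \eqref{eq gibbs}.

On this event, replace $\xi_1,W,W'$ one at a time by $\xi',W_v,W_{v'}$. By additivity and \eqref{eq split}, the total change in $\Delta$ is at most
\[
\omega(we)+\omega(\bar vw)+\omega(\bar v'w)\le\omega(w)/4 .
\]
Lemma \ref{lem roof} gives $D_{v'}-D_v=\Delta(\xi,\xi';W_v,W_{v'})$. So $\omega(w)/4\le|D_{v'}-D_v|\le\omega(w)$ on the event. By \eqref{eq P}, the two phases then differ by an amount in $[C^{-1},1]$.
\end{proof}

\begin{lemma}\label{lem cancel}
There is $C_2$, independent of $b$, such that for all $n\ge n_2$ and all Lipschitz $u$,
\[
(1+C_2)\,\|\cL^n_{\ii b}u\|_2^2\le C_2\big(\|u\|_2^2+\varepsilon_n^2|u|_\cP^2\big).
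\]
\end{lemma}
\begin{proof}
Put $\tilde u=\cL^n_{\ii b}u$ and $G=u-e^{\ii b\tau_n}\,\tilde u\circ\sigma^n$. The operator $\cL^n_{\ii b}$ is the adjoint of the isometry $\varphi\mapsto e^{\ii b\tau_n}\varphi\circ\sigma^n$ of $L^2(m)$. Thus $u-G$ is the orthogonal projection of $u$ to the range of that isometry, and
\begin{equation}\label{eq pyth}
\|G\|_2^2=\|u\|_2^2-\|\tilde u\|_2^2 .
\end{equation}

Let $w\in\cP$, $\xi,\xi'\in[w]$ and $|v|=n$. Since $|u(v\xi)-u(v\xi')|\le|u|_{vw}$, the definition of $G$ gives
\[
\big|e^{-\ii bD_v(\xi,\xi')}\tilde u(\xi)-\tilde u(\xi')\big|\le\eta_v:=|G(v\xi)|+|G(v\xi')|+|u|_{vw}.
\]
Using this for two words $v,v'$ eliminates $\tilde u(\xi')$:
\[
|\tilde u(\xi)|\,\big|e^{-\ii bD_v(\xi,\xi')}-e^{-\ii bD_{v'}(\xi,\xi')}\big|\le\eta_v+\eta_{v'} .
\]
Square both sides, take $\E_w$ and multiply by $m[w]$. We bound the left side from below by Lemma \ref{lem uni}. On the right side we use $m[vw]/m[w]\sim\varrho_v$. The result is
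\[
\int_{[w]}|\tilde u|^2dm\le C\sum_{|v|=n}\Big(\int_{[vw]}|G|^2dm+m[vw]\,|u|_{vw}^2\Big).
\]
Summing over $w\in\cP$ and applying Lemma \ref{lem refine} gives $\|\tilde u\|_2^2\le C_2(\|G\|_2^2+\varepsilon_n^2|u|_\cP^2)$. Now substitute \eqref{eq pyth}.
\end{proof}

\subsection{Concluding the proof}
Define the norm
\[
\|u\|_{(b)}=\max\Big(\|u\|_2,\ \frac{|u|_\cP}{4C_1}\Big).
\]
Fix $n_3\ge n_2$, independent of $b$, such that $\varepsilon=4C_1\varepsilon_{n_3}$ satisfies $\varepsilon\le1$ and $C_2\varepsilon^2\le1/2$. If $\|u\|_{(b)}\le1$, then Lemmas \ref{lem LY} and \ref{lem cancel} give
\[
|\cL^{n_3}_{\ii b}u|_\cP\le2C_1,\qquad \|\cL^{n_3}_{\ii b}u\|_2^2\le\frac{C_2+1/2}{C_2+1}.
\]
So $\|\cL^{n_3}_{\ii b}\|_{(b)}\le\rho$ for some $\rho<1$ independent of $b$.

Now let $\Im s=b$, so that $\cL_s^{n_3}u=\cL_{\ii b}^{n_3}(e^{-(\Re s)\tau_{n_3}}u)$. The product rule and \eqref{eq sup} give $\|\varphi u\|_{(b)}\le C\|\varphi\|_\theta\|u\|_{(b)}$. We apply this to $\varphi=e^{-(\Re s)\tau_{n_3}}-1$, whose norm tends to $0$ with $\Re s$. It follows that
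\[
\|\cL_s^{n_3}\|_{(b)}\le\frac{1+\rho}2
\]
whenever $|\Re s|$ is less than a constant independent of $b$.

Finally, \eqref{eq P} and \eqref{eq gibbs} show that $m[w]$ and $\theta^{|w|}$ are at least $(2+|b|)^{-C}$ for $w\in\cP$. The same lower bound holds for the distance between distinct cylinders of $\cP$. With \eqref{eq sup} this gives
\[
\|u\|_{(b)}\le\|u\|_\theta\le(2+|b|)^C\|u\|_{(b)} .
\]
Write $n=kn_3+j$ with $0\le j<n_3$. Since $\|\cL_s^j\|_\theta\le C(1+|b|)$, we obtain
\[
\|\cL_s^n\|_\theta\le(2+|b|)^C\Big(\frac{1+\rho}2\Big)^k .
\]
This proves Proposition \ref{prop crit}. \qed

\appendix
\section{From Dolgopyat's estimate to exponential mixing}\label{app}

The argument here is the standard one of Pollicott \cite{Pol} and Dolgopyat \cite{Dol}. We may assume that $\beta<1$, that $\|A\|_{C^\beta},\|B\|_{C^\beta}\le1$, and that $\int A\,d\nu_F=0$. Put
\[
\cC(t)=\int A\circ g^t\,B\,d\nu_F,\qquad A_s(\xi)=\int_0^{\tau(\xi)}e^{-st}A(g^t\pi\xi)\,dt,
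\]
and define $B_s$ in the same way. Take $\theta$ close enough to $1$, depending also on $\beta$. Then $A_s$ and $B_s$ are Lipschitz functions on $\Sigma$, holomorphic in $s$, with norms bounded for $|\Re s|\le1$. For $\Re s>0$, formula \eqref{eq susp} shows that the Laplace transform $\widehat\cC(s)=\int_0^\infty e^{-st}\cC(t)\,dt$ satisfies
\begin{equation}\label{eq laplace}
\begin{aligned}
\bar\tau\,\widehat\cC(s)={}&\sum_{n\ge0}\int e^{-s\tau_n}\,(A_s\circ\sigma^n)\,B_{-s}\,dm\\
&-\int\!\!\iint_{0\le t\le t'\le\tau(\xi)}e^{s(t'-t)}A(g^t\pi\xi)B(g^{t'}\pi\xi)\,dt\,dt'\,dm(\xi).
\end{aligned}
\end{equation}
The last term is entire, and bounded for $|\Re s|\le1$.

\smallskip\noindent\emph{Reduction to $\Sigma^+$.}
Let $\E_j$ be the conditional expectation given the coordinates $\xi_k$ with $k\ge-j$. Then $A_s=\sum_{j\ge0}A_{s,j}$, where $A_{s,0}=\E_0A_s$ and $A_{s,j}=\E_jA_s-\E_{j-1}A_s$ for $j\ge1$. We have $\|A_{s,j}\|_\infty\le C\theta^j$, and $A_{s,j}\circ\sigma^j$ is a function on $\Sigma^+$. Also
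\[
\E_0B_{-s}(\xi)=\lim_{n\to\infty}\sum_{|v|=n}\varrho_v(\xi)B_{-s}(\cdots v.\xi),
\]
where each $v$ is extended to the left in some fixed way. So $\|\E_0B_{-s}\|_\theta\le C$ by \eqref{eq gibbs}.

Insert the series for $A_s$ into \eqref{eq laplace}. A term with $n<j$ is $O(\theta^je^{|\Re s|\,j\max\tau})$. The sum of these terms is therefore holomorphic and bounded for small $|\Re s|$. The terms with $n\ge j$ add up to
\[
\int\Big(\sum_{j\ge0}e^{-s\tau_j}A_{s,j}\circ\sigma^j\Big)\sum_{k\ge0}\cL_s^k(\E_0B_{-s})\,dm ,
\]
and the series in parentheses is likewise holomorphic and bounded for small $|\Re s|$.

\smallskip\noindent\emph{Continuation of $\widehat\cC$.}
By analytic perturbation theory, the simple isolated eigenvalue $1$ of $\cL_0$ continues to an eigenvalue $1-\bar\tau s+O(|s|^2)$ of $\cL_s$. So for some $b_0>0$, the operator $(1-\cL_s)^{-1}$ is holomorphic on $0<|s|<2b_0$, with a simple pole at $0$. Apply Proposition \ref{prop dol} with this $b_0$. It shows that $(1-\cL_s)^{-1}$ is holomorphic, with norm at most $(2+|\Im s|)^C$, when $|\Re s|$ is small and $|\Im s|\ge b_0$.

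Hence $\widehat\cC$ extends meromorphically to a neighborhood of a strip $|\Re s|\le\kappa_1$, with $\kappa_1>0$ independent of $A$ and $B$. Its only possible singularity there is a simple pole at $0$. The residue is $\lim_{s\downarrow0}s\,\widehat\cC(s)$, which vanishes by the mean ergodic theorem. So $\widehat\cC$ is holomorphic on the strip, and $|\widehat\cC(s)|\le(2+|\Im s|)^C$ there.

\smallskip\noindent\emph{Inversion.}
Take $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. For $\epsilon\in(0,1]$, let $\cC_\epsilon$ be the convolution of $\cC\,1_{[0,\infty)}$ with $\epsilon^{-1}\chi(\cdot/\epsilon)$. The function $\cC$ is $\beta$-H\"older, so $|\cC(t)-\cC_\epsilon(t)|\le C\epsilon^\beta$ for $t\ge1$. The Laplace transform of $\cC_\epsilon$ is $\widehat\cC(s)\widehat\chi(\epsilon s)$, and $\widehat\chi$ decays faster than any power in the strip. We may therefore move the inversion integral to the line $\Re s=-\kappa_1$. This gives $|\cC_\epsilon(t)|\le C\epsilon^{-C_3}e^{-\kappa_1t}$ for some constant $C_3$. Choosing $\epsilon=e^{-\kappa_1t/(C_3+\beta)}$, we obtain
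\[
|\cC(t)|\le Ce^{-\kappa t},\qquad\kappa=\frac{\beta\kappa_1}{C_3+\beta},
\]
for $t\ge1$. For $t\le1$ the bound is trivial. This is property (2) of Theorem \ref{main}. \qed

\end{document}
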